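\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vecX}{\mathbf{X}}
\newcommand{\veca}{\mathbf{a}}
\newcommand{\vecx}{\mathbf{x}}
\newcommand{\vecy}{\mathbf{y}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Res}{\mathrm{Res}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\title{Deterministic Depth-4 PIT and Newton Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo and Wang constructed polynomial-size hitting sets, over every field, for homogeneous $\Sigma^{[3]}\Pi\Sigma\Pi^{[\delta]}$ circuits with a squarefree summand. Guo then removed the squarefreeness condition. Both proofs rest on a constructive normalization of algebraic curves.

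We give a short proof of these results in which resultants and Newton polygons replace all of the algebraic geometry. The hitting set consists of points of a monomial curve with at most two coordinates overwritten. For $n$ variables and degree $d$, its size is $d^3(2n)^{O(\delta^4)}$.

The main observation is that the sum of the squared valuations of the conjugates of an algebraic function is a quadratic form. It is therefore controlled by products of two factors, however many factors the function has.
\end{abstract}

\section{Introduction}

In Polynomial Identity Testing (PIT), one is given an algebraic circuit and must decide whether its output is the zero polynomial. Evaluation at a random point solves the problem \cite{Sch80,Zip79}. To derandomize this test in the black-box setting, one needs a small explicit \emph{hitting set}: a set of points on which no nonzero polynomial of the class under study vanishes identically.

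\paragraph{Depth-4 PIT.}
By the depth reduction of Agrawal and Vinay \cite{AV08}, polynomial-size hitting sets for depth four would give quasipolynomial-size ones for general circuits of polynomial degree. Much effort has therefore gone into the subclass $\Sigma^{[k]}\Pi\Sigma\Pi^{[\delta]}$, which computes sums of $k$ products of polynomials of degree at most $\delta$. This paper concerns $k=3$, constant $\delta$, and arbitrary characteristic.

\subsection{Previous Work}

\paragraph{Sylvester--Gallai-based approach.}
Gupta \cite{Gup14} proposed attacking this model with nonlinear Sylvester--Gallai theorems. In characteristic zero, the program has produced polynomial-time tests for $k=3$ and $\delta=2$ \cite{PS21}, for $k=3$ and constant $\delta$ \cite{GOS25}, and for constant $k$ and $\delta=2$ \cite{GOSSS26}. These works also establish rank bounds, which we do not.

\paragraph{Normalization-based approach.}
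Guo and Wang \cite{GW25} handled $k=3$ over all fields when one summand is squarefree. They restrict a factor of that summand to a generic plane, normalize the resulting curve, and show that the normalization survives specialization of the plane. This takes Gr\"obner bases with coefficient bounds, an effective integral closure algorithm, and a treatment of inseparable extensions. Guo \cite{Guo26}, reporting a suggestion of a language model, combined their argument with the Mason--Stothers theorem to remove the squarefreeness condition. These two papers are the closest to ours, and we know of no other proof that works in every characteristic.

\paragraph{Other work.}
For $\delta=1$ and constant $k$, polynomial-time tests over all fields are due to Kayal and Saxena \cite{KS07} and, in the black-box setting, to Saxena and Seshadhri \cite{SS12}. Dutta, Dwivedi, and Saxena \cite{DDS21} obtained quasipolynomial time for all constant $k$ and $\delta$ in zero or large characteristic.

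\subsection{Our Results}

We reprove the main theorem of \cite{GW25}. The exponent, which there is an unspecified function of $\delta$ arising from iterated Gr\"obner basis bounds, becomes $O(\delta^4)$.

\begin{theorem}[Main theorem, homogeneous version]\label{thm:main}
Let $\FF$ be a field and let $n,d,\delta\geq 1$. Denote by $C_{n,d,3,\delta,\FF}$ the class of sums $F=F_0+\dots+F_{k_0-1}\in\FF[X_1,\dots,X_n]$ with $k_0\leq 3$ in which
\begin{enumerate}[(1)]
\item every $F_i$ is a product of nonzero homogeneous polynomials of degree at most $\delta$,
\item all the $F_i$ have the same degree, which is at most $d$, and
\item at least one $F_i$ is squarefree over $\overline{\FF}$.
\end{enumerate}
This class has an explicit hitting set $\mathcal H\subseteq\overline{\FF}^n$ of size $d^3(2n)^{O(\delta^4)}$.
\end{theorem}

As in \cite{GW25}, \emph{explicit} means deterministically constructible in time $(nd)^{O_\delta(1)}$. The points have integer coordinates in characteristic zero. For finite $\FF$, they lie over an extension field of size at most $|\FF|\cdot d(2n)^{O(\delta^4)}$.

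A short additional argument recovers the result of \cite{Guo26}, with the same bound.

\begin{theorem}[Main theorem, general version]\label{thm:general}
The same set $\mathcal H$ is a hitting set for all $F\in\FF[X_1,\dots,X_n]$ of degree at most $d$ that are sums of at most three products of polynomials of degree at most $\delta$.
\end{theorem}

No homogeneity is required here, so Theorem~\ref{thm:general} also contains the inhomogeneous corollary in \cite{GW25}. The proofs use only the textbook facts listed in Section~\ref{sec:prelim}.

\subsection{Proof Overview}

Take a point $\veca$ at which no nonzero polynomial of degree $O(\delta^4)$ vanishes. We show that if $F=F_0+F_1+F_2$ vanishes on every axis-parallel plane through $\veca$, then $F=0$. It is enough to prove that each irreducible factor $\theta$ of the squarefree summand $F_0$ divides $F_1+F_2$. The difficulty is to rule out that $F_1/F_2$ is nonconstant modulo $\theta$ and yet equals $-1$ modulo $\theta$ on each plane.

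\paragraph{Valuation vectors.}
Regard $\theta$ as a polynomial in one variable, with roots $\alpha_1,\dots,\alpha_r$ that are algebraic functions of the others. A valuation $v$ attaches to each factor $f$ of $F_1F_2$ the vector
\[
\vecx(f)=\bigl(v(f(\alpha_1)),\dots,v(f(\alpha_r))\bigr)\in\RR^r.
\]
If $F_1/F_2=c\prod_f f^{e_f}$ is nonconstant modulo $\theta$, then $\sum_f e_f\vecx(f)\neq 0$ for a suitable $v$. We want this to remain true on a plane.

The entries of $\vecx(f)$ can be read from the Newton polygon of a resultant of bounded degree, and that polygon is easy to preserve. However, the polygon gives the entries \emph{in no particular order}, so it does not tell us how to add the vectors of different factors. Normalization supplies a consistent order by separating the branches of the curve.

\paragraph{Polarization.}
We do without the order. The length $\|\vecx(f)\|$ does not depend on it. Nor does $\|\vecx(f)+\vecx(g)\|$, which comes from the Newton polygon for the product $fg$, still of bounded degree. These lengths determine all inner products $\langle\vecx(f),\vecx(g)\rangle$, and hence the length of \emph{every} linear combination.

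For example, take the nodal cubic $\theta=Z^2-X^2(X+1)$ over $\mathbb C$, with roots $\pm X\sqrt{X+1}$, and let $v$ be the order at $X=0$. The factors $f=Z-X$ and $g=Z+X$ both have valuations $\{1,2\}$. Their product has valuations $\{3,3\}$. Thus $\|\vecx(f)-\vecx(g)\|^2=2\cdot5+2\cdot5-18=2$, and $f/g$ is nonconstant on the cubic.

\paragraph{Sources of the ideas.}
The outline is that of Guo and Wang \cite{GW25}: reduce modulo $\theta$, detect a nonconstant ratio with a valuation, and preserve the valuations of the low-degree factors on a plane. Finishing with Mason--Stothers is the idea of \cite{Guo26}. Resultants are a standard way to keep factors coprime while all variables but one are fixed; see, e.g., the test for top fan-in two by Bisht and Volkovich \cite{BV22}. Shifting so that few variables witness nonzeroness appears in \cite{ASS13}, and our choice of $\veca$ is a Kronecker-type substitution as in \cite{KS01}. Detecting relations through a Gram matrix is familiar from height pairings in number theory. Our contribution is to obtain that matrix from the Newton polygons of pairwise products, which makes normalization unnecessary.

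\paragraph{Organization of this paper.}
Section~\ref{sec:prelim} recalls classical facts. Section~\ref{sec:generic} studies restrictions through $\veca$ and constructs $\mathcal H$. Section~\ref{sec:pit} proves the key lemma and both theorems.

\section{Preliminaries}\label{sec:prelim}

Let $[n]=\{1,\dots,n\}$ and $\vecX=(X_1,\dots,X_n)$. Both classes above only grow when $\FF$ is replaced by $\overline{\FF}$, so \emph{we take $\FF$ to be algebraically closed}. Write $\Pi_s$ for the set of nonzero polynomials in $\FF[\vecX]$ whose irreducible factors all have degree at most $s$. The multiplicity in $g$ of an irreducible factor $\pi$ is $\ord_\pi(g)$. For univariate $g$, the multiplicity of a root $z$ is $\ord_z(g)$.

\paragraph{Resultants.}
Let $P,Q\in A[Z]$ have degrees $r\geq1$ and $s\geq0$, where $A$ is a domain. Their resultant is the determinant of the Sylvester matrix, which has $s$ rows of coefficients of $P$ and $r$ rows of coefficients of $Q$, padded with zeros. It therefore commutes with any substitution in $A$ that preserves both degrees. If $P$ has leading coefficient $c$ and roots $\alpha_1,\dots,\alpha_r$, listed with multiplicity, then
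\[
\Res_Z(P,Q)=c^s\prod_{i=1}^r Q(\alpha_i)
\]
\cite[Chapter~IV, \S8]{Lan02}. We also use Gauss's lemma in the following form. If $\theta\in\FF[\vecX]$ is irreducible and involves $X_j$, and $\alpha$ is a root of $\theta$ over $\FF(X_i:i\neq j)$, then $g\in\FF[\vecX]$ vanishes at $X_j=\alpha$ exactly when $\theta\mid g$.

\paragraph{Valuations.}
A \emph{valuation} on a field $\LL$ is a homomorphism $v:\LL^\times\to(\RR,+)$, extended by $v(0)=\infty$, with $v(x+y)\geq\min(v(x),v(y))$. The trivial valuation is allowed. Every valuation extends to $\overline{\LL}$ \cite[Chapter~II, \S8]{Neu99}.

\begin{fact}[{Newton polygon \cite[Proposition~II.6.3]{Neu99}}]\label{fact:newton}
Let $v$ be a valuation on an algebraically closed field, and let $\sum_{i=0}^r c_iT^i$ be a polynomial with $c_0c_r\neq0$. The valuations of its $r$ roots are the negatives of the slopes of the lower convex hull of the points $(i,v(c_i))$, each slope counted with its horizontal length. In particular, their multiset depends only on the sequence $v(c_0),\dots,v(c_r)$.
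\end{fact}

The next fact is needed only for Theorem~\ref{thm:general}. See \cite{Sny00} for a short proof.

\begin{fact}[Mason--Stothers \cite{Sto81,Mas84}]\label{fact:abc}
Let $A,B,C$ be nonzero, pairwise coprime univariate polynomials over an algebraically closed field. If $A+B+C=0$ and their derivatives are not all zero, then $ABC$ has more than $\max(\deg A,\deg B,\deg C)$ distinct roots.
\end{fact}

\section{Restrictions Through a Generic Point}\label{sec:generic}

Throughout, let $\KK=\overline{\FF(t)}$, $D=4\delta^2$, and $E=2D^2$.

\begin{definition}[Generic point]
A point $\veca\in\KK^n$ is \emph{generic} if no nonzero polynomial in $\FF[\vecX]$ of degree at most $E$ vanishes at $\veca$. For $g\in\FF[\vecX]$ and $I\subseteq[n]$, let $g|_I\in\KK[X_i:i\in I]$ be the result of setting $X_i=a_i$ for all $i\notin I$. We abbreviate $g|_{\{j\}}$ to $g|_j$.
\end{definition}

The next two lemmas hold for any generic $\veca$.

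\begin{lemma}\label{lem:line}
Let $g\in\Pi_D$ and $j\in[n]$.
\begin{enumerate}[(1)]
\item We have $g(\veca)\neq0$ and $\deg(g|_j)=\deg_{X_j}(g)$.
\item Let $\pi\in\Pi_D$ be irreducible and involve $X_j$, and let $z\in\KK$ be a root of $\pi|_j$ of multiplicity $m\geq1$. Then $\ord_z(g|_j)=m\cdot\ord_\pi(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims pass to products, so assume $g$ is irreducible. Then $g$ and its leading coefficient in $X_j$ are nonzero and have degree at most $D$. This gives (1).

Claim (2) is clear if $g$ is a scalar multiple of $\pi$. Otherwise we must show $g|_j(z)\neq0$. By Gauss's lemma, $\Res_{X_j}(\pi,g)$ is nonzero. It is a determinant of order at most $2D$ with entries of degree at most $D$, so it does not vanish at $\veca$. By (1), its value there is the resultant of $\pi|_j$ and $g|_j$. Hence these two polynomials have no common root.
\end{proof}

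\begin{lemma}\label{lem:valuation}
For every $\sigma\in\FF(\vecX)\setminus\FF$, there are an index $j$, a valuation $v$ on $\FF(\vecX)$, and a valuation $w$ on $\KK(X_j)$, both zero on nonzero constants, such that $v(\sigma)<0$ and
\[
w(g|_j)=v(g)\qquad\text{for all $g\in\FF[\vecX]$ of degree at most $D$.}
\]
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:line}. If $\sigma$ is a polynomial, choose a variable $X_j$ that it involves, and take $v=-\deg_{X_j}$ and $w=-\deg$. Otherwise take $v=\ord_\pi$, where $\pi$ is an irreducible factor of the reduced denominator of $\sigma$, and let $X_j$ be a variable of $\pi$. If $\deg\pi\leq D$, take $w=\ord_z/m$, where $z$ is a root of $\pi|_j$ of multiplicity $m$. If $\deg\pi>D$, then $\pi$ divides no nonzero $g$ of degree at most $D$, and the trivial valuation serves as $w$.
\end{proof}

\paragraph{The hitting set.}
We now choose $\veca$ and define $\mathcal H$.

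\begin{lemma}\label{lem:hitting}
There are a generic point $\veca$ and an explicit set $\mathcal H\subseteq\FF^n$ of size $d^3(2n)^{O(\delta^4)}$ with the following property. If $F\in\FF[\vecX]$ has degree at most $d$ and vanishes on $\mathcal H$, then $F|_I=0$ whenever $|I|\leq2$.
\end{lemma}

\begin{proof}
Let $M=(2n+1)^{2E}$. The set $\Lambda$ of nonzero vectors in $\ZZ^n$ of $\ell_1$-norm at most $2E$ has fewer than $M$ elements. Choose $u_1,\dots,u_n\in[M]$ one at a time so that $\sum_i\lambda_iu_i\neq0$ for all $\lambda\in\Lambda$. This is possible because each $\lambda$ excludes at most one value of $u_i$, where $i$ is its last nonzero position. Put $\veca=(t^{u_1},\dots,t^{u_n})$. Distinct monomials of degree at most $E$ evaluate to distinct powers of $t$, so $\veca$ is generic.

Fix $S_0\subseteq S\subseteq\FF$ with $|S_0|=d+1$ and $|S|=dM+1$. Let $\mathcal H$ consist of all points obtained from $(s^{u_1},\dots,s^{u_n})$, $s\in S$, by overwriting at most two coordinates with elements of $S_0$. Then $|\mathcal H|\leq(dM+1)(1+n(d+1))^2$. The restriction $F|_I$ is a polynomial over $\FF$ of degree at most $dM$ in $t$ and at most $d$ in each $X_i$, $i\in I$. If $F$ vanishes on $\mathcal H$, then $F|_I$ vanishes on the grid $S\times S_0^I$, and so is zero.

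In characteristic zero, take $S=\{0,\dots,dM\}$. In positive characteristic, start from the given field if it is finite, and from the prime field otherwise. Take $S$ in its smallest extension with more than $dM$ elements. If this extension is proper, it has at most $(dM)^2$ elements and can be found by exhaustive search. All steps take time polynomial in $d$ and $M$.
\end{proof}

\section{PIT via Newton Polygons}\label{sec:pit}

From here on, $\veca$ and $\mathcal H$ are those of Lemma~\ref{lem:hitting}.

\subsection{Lifting Divisibility from Planes}

\begin{lemma}\label{lem:key}
Let $\theta,G,H\in\Pi_\delta$, with $\theta$ irreducible. If $\theta|_I$ divides $(G+H)|_I$ whenever $|I|\leq2$, then $\theta$ divides $G+H$.
\end{lemma}

\begin{proof}
Renumber the variables so that $\theta$ involves $Z:=X_n$, and let $\vecX'=(X_1,\dots,X_{n-1})$. By Lemma~\ref{lem:line}(1), $\theta|_n$ has a root $z\in\KK$. The hypothesis gives
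\begin{equation}\label{eq:point}
G|_n(z)=-H|_n(z).
\end{equation}
If both sides are zero, then $\theta$ divides $G$ and $H$ by Lemma~\ref{lem:line}(2), and we are done. So assume both sides are nonzero, in which case $\theta\nmid GH$.

Let $\alpha_1,\dots,\alpha_r\in\overline{\FF(\vecX')}$ be the roots of $\theta$ in $Z$, with multiplicity. We write $f(\alpha_i)$ for $f(\vecX',\alpha_i)$. By Gauss's lemma, $G(\alpha_i)H(\alpha_i)\neq0$. Define
\[
\gamma_i=\frac{G(\alpha_i)}{H(\alpha_i)}\qquad\text{and}\qquad P(T)=\prod_{i=1}^r(T-\gamma_i).
\]
The product $\prod_i(H(\alpha_i)T-G(\alpha_i))$ is symmetric in the roots. Dividing by its leading coefficient shows that $P\in\FF(\vecX')[T]$.

\paragraph{The easier case.}
Suppose $P\in\FF[T]$. Then $\gamma_1\in\FF$. The polynomial $G-\gamma_1H$ vanishes at $\alpha_1$, so $\theta$ divides it. Hence $G|_n(z)=\gamma_1H|_n(z)$, and \eqref{eq:point} forces $\gamma_1=-1$, as required.

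\paragraph{The harder case.}
Suppose some coefficient $\sigma$ of $P$ is not in $\FF$. We derive a contradiction.

\paragraph{Step 1: Choosing the plane.}
Apply Lemma~\ref{lem:valuation} to $\sigma$, with the variables $\vecX'$ and the generic point $(a_1,\dots,a_{n-1})$. We obtain $j<n$ and valuations $v$ and $w$, which we extend to $\overline{\FF(\vecX')}$ and $\overline{\KK(X_j)}$. Up to sign, $\sigma$ is an elementary symmetric function of the $\gamma_i$. Since $v(\sigma)<0$,
\begin{equation}\label{eq:pole}
v(\gamma_i)<0\quad\text{for some }i.
\end{equation}
Write $\bar g$ for $g|_{\{j,n\}}$. By genericity, this restriction preserves the $Z$-degree of every polynomial of degree at most $D$. So $\bar\theta$ has $r$ roots $\beta_1,\dots,\beta_r\in\overline{\KK(X_j)}$ in $Z$, with multiplicity. By hypothesis,
\begin{equation}\label{eq:plane}
\bar G(\beta_i)=-\bar H(\beta_i)\quad\text{for all }i.
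\end{equation}

\paragraph{Step 2: Comparing Newton polygons.}
Let $h\in\FF[\vecX]$ have degree at most $2\delta$, with $\theta\nmid h$. The polynomial
\[
\Res_Z(\theta,T-h)=\sum_{i=0}^r c_iT^i,\qquad c_i\in\FF[\vecX'],
\]
has degree $r$ in $T$, and its roots are the nonzero elements $h(\alpha_1),\dots,h(\alpha_r)$. Its Sylvester matrix has at most $2\delta$ rows of degree at most $\delta$ in $\vecX'$, and at most $\delta$ rows of degree at most $2\delta$. Thus $\deg c_i\leq4\delta^2=D$, and so $w(\bar c_i)=v(c_i)$ for every $i$. In particular, $\bar c_0\bar c_r\neq0$.

On the other hand, $\sum_i\bar c_iT^i=\Res_Z(\bar\theta,T-\bar h)$ has roots $\bar h(\beta_1),\dots,\bar h(\beta_r)$, which are therefore nonzero. By Fact~\ref{fact:newton}, the vectors
\[
\vecx(h)=\bigl(v(h(\alpha_i))\bigr)_{i\in[r]}\qquad\text{and}\qquad
\vecy(h)=\bigl(w(\bar h(\beta_i))\bigr)_{i\in[r]}
\]
in $\RR^r$ agree up to a permutation, which may depend on $h$. Hence their Euclidean norms are equal:
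\begin{equation}\label{eq:norm}
\|\vecx(h)\|=\|\vecy(h)\|.
\end{equation}

\paragraph{Step 3: Polarization.}
Write $G/H=c\prod_f f^{e_f}$ with $c\in\FF^\times$ and $e_f\in\ZZ$, where $f$ ranges over the irreducible factors of $GH$. For any two such factors $f$ and $g$, equation \eqref{eq:norm} applies to each of $f$, $g$, and $fg$. Since $\vecx(fg)=\vecx(f)+\vecx(g)$, and likewise for $\vecy$,
\[
2\langle\vecx(f),\vecx(g)\rangle=\|\vecx(fg)\|^2-\|\vecx(f)\|^2-\|\vecx(g)\|^2=2\langle\vecy(f),\vecy(g)\rangle.
\]
By bilinearity and \eqref{eq:plane},
\[
\sum_{i=1}^r v(\gamma_i)^2
=\Bigl\|\sum_f e_f\vecx(f)\Bigr\|^2
=\Bigl\|\sum_f e_f\vecy(f)\Bigr\|^2
=\sum_{i=1}^r w\!\left(\frac{\bar G(\beta_i)}{\bar H(\beta_i)}\right)^{2}
=r\cdot w(-1)^2=0.
\]
This contradicts \eqref{eq:pole}.
\end{proof}

\subsection{Proof of the Main Theorem}

\paragraph{Assumptions.}
In both theorems we may assume that $F=F_0+F_1+F_2$ with $F_0,F_1,F_2\in\Pi_\delta$. Indeed, zero summands can be dropped, and a summand $F_i$ can be split as $\lambda F_i+(1-\lambda)F_i$ with $\lambda\in\FF\setminus\{0,1\}$. By Lemma~\ref{lem:hitting}, it suffices to deduce $F=0$ from the condition
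\begin{equation}\label{eq:vanish}
F|_I=0\quad\text{whenever }|I|\leq2.
\end{equation}
Assume \eqref{eq:vanish}, and let $\theta$ be an irreducible factor of $F_0$. Then $\theta|_I$ divides $(F_1+F_2)|_I=-F_0|_I$ whenever $|I|\leq2$, so $\theta\mid F_1+F_2$ by Lemma~\ref{lem:key}. By symmetry,
\begin{equation}\label{eq:radical}
\text{every irreducible factor of $F_0F_1F_2$ divides $F$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Say $F_0$ is the squarefree summand. By \eqref{eq:radical}, $F_0$ divides $F$. Since $\deg F\leq\deg F_0$, we have $F=cF_0$ for some $c\in\FF$. Now $F(\veca)=0$ by \eqref{eq:vanish}, while $F_0(\veca)\neq0$ by Lemma~\ref{lem:line}(1). So $c=0$.
\end{proof}

\subsection{Removing the Condition of Squarefreeness}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose some nonzero $F=F_0+F_1+F_2$ with $F_i\in\Pi_\delta$ satisfies \eqref{eq:vanish}. Choose such a sum with $\sum_i\deg F_i$ minimal.

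The $F_i$ are pairwise coprime. Indeed, an irreducible factor of two of them divides the third by \eqref{eq:radical}. Its restrictions are nonzero, so cancelling it would give a smaller example. The $F_i$ are not all constant, since $F(\veca)=0$. In characteristic $p>0$ they are not all $p$-th powers, since taking $p$-th roots would give a smaller example. Hence some summand, say $F_0$, has an irreducible factor $\theta$ whose multiplicity $e$ is nonzero in $\FF$.

As $\theta$ is irreducible and $\FF$ is perfect, $\partial\theta/\partial X_j\neq0$ for some $j$. Let $z$ be a root of $\theta|_j$. Lemma~\ref{lem:line}(2), applied to $\partial\theta/\partial X_j$, shows that this root is simple. Applied to $F_0$, it then gives $\ord_z(F_0|_j)=e$. So $F_0|_j$ has nonzero derivative. By the same lemma, $F_0|_j$, $F_1|_j$, and $F_2|_j$ are nonzero and pairwise coprime, and by \eqref{eq:vanish} they sum to zero.

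Let $N$ be the product of the distinct irreducible factors of $F_0F_1F_2$. Every root of $(F_0F_1F_2)|_j$ is a root of $N|_j$, and $N\mid F$ by \eqref{eq:radical}. Fact~\ref{fact:abc} and Lemma~\ref{lem:line}(1) now yield
\[
\max_i\deg_{X_j}(F_i)<\deg_{X_j}(N)\leq\deg_{X_j}(F)\leq\max_i\deg_{X_j}(F_i),
\]
a contradiction.
\end{proof}

\paragraph{AI disclosure.}
This paper, including its proofs, was produced by an AI system.

\end{document}
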